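\documentclass[11pt,oneside]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\TP{\mathbb{TP}_{\min}^{d-1}}
\newcommand\cT{\mathcal T}
\newcommand\1{\mathbf 1}
\newcommand\0{\mathbf 0}
\DeclareMathOperator{\thalf}{thalf}
\DeclareMathOperator{\Id}{Id}

\title{Pure tropical cones and ordinary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joswig and Loho proved that tropical half-spaces with apices in general position intersect in a pure and full-dimensional tropical cone. We remove the hypothesis and strengthen the conclusion. For any finite system of tropical half-spaces whose intersection has an interior point, the full-dimensional covector cells of that intersection form a complex which is isomorphic to a regular subdivision of an ordinary convex polytope. Hence a tropical cone is pure and full-dimensional if and only if it is a shellable ball of full dimension, and we give an exact criterion for this in terms of covector graphs. We also show that the decomposition of a pure full-dimensional tropical polytope induced by its generators is shellable, and that this fails in lower dimension. This answers a question of Balla, Joswig and Weis.
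\end{abstract}

\maketitle

\section{Introduction}
\noindent
The solutions of a finite system of homogeneous max-plus linear inequalities form a tropical cone. Since the work of Develin and Sturmfels \cite{DS} such cones have been studied as ordinary polyhedral complexes, through their \emph{covector decompositions}. These complexes can be far from convex: they have reflex ridges, and their maximal cells may have different dimensions. Develin and Yu conjectured that a tropical polytope is pure and full-dimensional exactly if it is an intersection of tropical half-spaces with apices in general position \cite[Conjecture~2.11]{DY}. Joswig and Loho proved that general position is sufficient and showed that it is not necessary \cite[\S3.3]{JL}. This leaves two questions. Which condition should replace general position? And how close is a pure tropical cone to an ordinary polytope?

Our main result (Theorem~\ref{thm:model}) makes no assumption on the apices. Take any finite system of tropical half-spaces whose intersection has an interior point. Then the full-dimensional cells of that intersection, compactified in the tropical projective space, form a complex which is isomorphic to a \emph{regular subdivision of an ordinary convex polytope}. The isomorphism is explicit, and no proper face of the polytope is subdivided. In particular, this complex is a shellable ball whose boundary is a polytopal sphere. The remaining cells are governed by what we call \emph{rigid cycles} in the covector graphs. The cone is pure and full-dimensional if and only if there is no such cycle, and this holds if and only if the entire cone has a convex model (Theorem~\ref{thm:pure}). General position excludes rigid cycles, so the theorem of Joswig and Loho is a special case.

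A tropical polytope carries a second covector decomposition, induced by its generators. Balla, Joswig and Weis showed that this complex is collapsible, and they asked whether it is always shellable \cite{BJW}. We prove that it is shellable if the polytope is pure and full-dimensional (Theorem~\ref{thm:shelling}), and that it is not in general (Example~\ref{ex:bowtie}).

Several earlier results compare tropical and ordinary convexity. For generic inequalities Allamigeon, Benchimol, Gaubert and Joswig \cite{ABGJ} match the basic points and edges of a tropical polyhedron with those of a lift to Puiseux series. Celaya, Loho and Yuen \cite{CLY} obtain pseudosphere arrangements from triangulations of products of simplices, which is again a generic situation. Olarte, Rinc\'on and Smith \cite{ORS} show that the positive parts of real tropical linear spaces are homeomorphic to convex cones. Allamigeon and Katz \cite{AK} characterize pure tropical polytopes by their extreme points and recover them from the facets of a suitable lift. None of these gives a convex realization of the covector decomposition of an arbitrary pure cone. The closest precedent that we know is due to Billera, Hsiao and Provan \cite[\S2]{BHP}. They realize the order complex of a convex geometry as a regular triangulation, which corresponds to a special class of tropical cones (Remark~\ref{rem:special}).

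Section~\ref{sec:covector} fixes the notation and characterizes pureness by rigid cycles. In Section~\ref{sec:model} we pass to the coordinates $t^{-x_i}$, where the larger side of each inequality becomes a concave function. Subtracting suitable multiples of these functions from the coordinates straightens all reflex ridges at once. The estimate behind this adapts the comparison of policies in Markov decision processes \cite{Howard}. Section~\ref{sec:generators} treats the decomposition by generators. Our shelling is a line shelling \cite{BM} whose viewpoint depends on the cell; the choice of viewpoints is modeled on the lexicographic shellings of semimodular lattices \cite{Bjorner}. We end with some open problems.

\section{Covector decompositions}\label{sec:covector}

\subsection{Cells and chambers}
We recall some facts from \cite[\S3]{DS} and \cite[\S3]{JL}. Let $d\geq2$ and $\TT=\RR\cup\{\infty\}$. Let $V=(v_{ij})\in\TT^{d\times n}$ be a matrix whose columns $v^{(1)},\dots,v^{(n)}$ each have a finite entry. For $x\in\RR^d$ put
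\[
z_j(x)\ =\ \max_{i\in[d]}\,(x_i-v_{ij})\enspace,\qquad G_j(x)\ =\ \{\,i\in[d]\mid x_i-v_{ij}=z_j(x)\,\}\enspace.
\]
The \emph{covector graph} of $x$ is the bipartite graph $G(x)=\{(i,j)\mid i\in G_j(x)\}$ on the rows and columns. The \emph{sector} $S_i(v^{(j)})$ consists of all $x$ with $i\in G_j(x)$. The polyhedra $X_G=\{x\mid G\subseteq G(x)\}$ are the cells of the \emph{covector decomposition} $\cT(V)$ of $\RR^d$. Each point $x$ lies in the relative interior of $X_{G(x)}$, and larger cells have smaller covector graphs. All cells are invariant under $\RR\1$.

A \emph{chamber} is a cell of dimension $d$. Its covector graph is the graph of a map $\sigma\colon[n]\to[d]$, and we identify the chamber $X_\sigma$ with $\sigma$. The interior of $X_\sigma$ is the set of all $x$ with $G_j(x)=\{\sigma(j)\}$ for each $j$.

Now fix $\Psi\subseteq[d]\times[n]$. It splits the finite entries of the $j$th column into
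\[
I_j=\{i\mid v_{ij}<\infty,\ (i,j)\in\Psi\}\qquad\text{and}\qquad J_j=\{i\mid v_{ij}<\infty,\ (i,j)\notin\Psi\}\enspace.
\]
The \emph{tropical cone} $C=\thalf(V,\Psi)$ is the set of all $x\in\RR^d$ with
\[
\max_{k\in J_j}\,(x_k-v_{kj})\ \leq\ \max_{i\in I_j}\,(x_i-v_{ij})\qquad\text{for all }j\in[n]\enspace.
\]
We allow $J_j=\emptyset$, where the empty maximum is $-\infty$. Equivalently, $x\in C$ if and only if $G_j(x)$ meets $I_j$ for every $j$. So $C$ is a union of cells. We write $\Sigma$ for the set of chambers in $C$; these are the chambers with $\sigma(j)\in I_j$ for all $j$. Their union is the closure of the interior of $C$. Borrowing a term from \cite{LS}, we call it the \emph{trunk} of $C$. A non-empty cone is \emph{pure and full-dimensional} if it equals its trunk, that is, if all its maximal cells are chambers.

A subdivision of an ordinary polytope is \emph{regular} if its maximal cells are the domains of linearity of a concave piecewise linear function. An ordering of the maximal cells of a pure polytopal complex of positive dimension is a \emph{shelling} if each cell after the first meets the union of its predecessors in a non-empty initial segment of a shelling of its own boundary. In dimension zero every ordering is a shelling. We use two results of Bruggesser and Mani \cite{BM}; see \cite[Theorem~8.12 and Corollary~8.14]{Ziegler}.
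\begin{enumerate}[label=(BM\arabic*),leftmargin=*]
\item\label{bm1} Let $p$ be a point outside a full-dimensional polytope and on none of its facet hyperplanes. Then the facets \emph{visible} from $p$, that is, those whose inequalities $p$ violates, form an initial segment of a shelling of the boundary.
\item\label{bm2} Regular subdivisions of polytopes are shellable.
\end{enumerate}

\subsection{Exponential coordinates}
The \emph{tropical projective space} $\TP$ is the quotient of $\TT^d\setminus\{(\infty,\dots,\infty)\}$ by $\RR\1$. For a real number $t>1$ define
\[
\eta(x)\ =\ (t^{-x_1},\dots,t^{-x_d})\enspace,\qquad\text{and}\qquad u_{ij}\ =\ t^{v_{ij}}\quad\text{for }v_{ij}<\infty\enspace.
\]
The map $\eta$ identifies $\TP$ with the space of rays of the orthant $\RR^d_{\geq0}$. For each chamber $\sigma$ the closure of $\eta(X_\sigma)$ is the polyhedral cone
\[
Y_\sigma\ =\ \{\,y\in\RR^d_{\geq0}\mid u_{\sigma(j)j}\,y_{\sigma(j)}\leq u_{ij}\,y_i\ \text{ whenever } v_{ij}<\infty\,\}\enspace.
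\]
These cones are the domains of linearity of the concave function $\sum_j\min_i u_{ij}y_i$ on the orthant. So, together with their faces, they form a fan. Its preimage under $\eta$ does not depend on $t$, and it is the covector decomposition of $\TP$; compare \cite[\S3.5]{JL}. We regard it as a polytopal complex by slicing the fan with the hyperplane $\sum_i y_i=1$.

The closure $\overline C$ of $C/\RR\1$ in $\TP$ is a subcomplex, and so is the closure of the trunk. If $C/\RR\1$ is bounded, then taking closures adds nothing.

\subsection{Rigid cycles}
For $x\in C$ let $R(x)$ be the digraph on $[d]$ which has an arc $k\to i$ whenever there is a column $j$ with
\[
k\in G_j(x)\cap J_j\qquad\text{and}\qquad G_j(x)\cap I_j=\{i\}\enspace.
\]
It depends only on the covector graph of $x$, and it records the ordinary arcs of the tangent hypergraph from \cite{AGG}. A directed cycle in $R(x)$ is a \emph{rigid cycle}.

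\begin{proposition}\label{prop:rigid}
A non-empty cone $C=\thalf(V,\Psi)$ is pure and full-dimensional if and only if there is no rigid cycle at any of its points.
\end{proposition}
\begin{proof}
Let $k\to i$ be an arc of $R(x)$ arising from the column $j$. If $\xi$ is small and $x+\xi\in C$, then $G_j(x+\xi)$ is a subset of $G_j(x)$ which meets $I_j$. So it contains $i$, and this forces $\xi_k\leq\xi_i$. Along a rigid cycle all these inequalities are equations. Then a neighborhood of $x$ in $C$ lies in a hyperplane, and $x$ is not in the trunk.

Conversely, let $x$ be in the relative interior of a maximal cell of $C$ which is not a chamber. The union $A$ of those sets $G_j(x)$ which have at least two elements is non-empty, and all arcs of $R(x)$ have both ends in $A$. Suppose that $R(x)$ is acyclic. Then some $i\in A$ has no incoming arc. Put $x'=x-\epsilon e_i$ for small $\epsilon>0$. If $G_j(x)=\{i\}$, then $G_j(x')=\{i\}$. Otherwise $G_j(x')=G_j(x)\setminus\{i\}$, and this set still meets $I_j$, since no arc enters $i$. Thus $x'\in C$. As $i\in A$ we have $G(x')\subsetneq G(x)$, which contradicts the maximality of the cell.
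\end{proof}

A perfect matching between the rows and the columns of a square submatrix of $V$ is \emph{optimal} if the sum of its entries is finite and minimal. The columns of $V$ are in \emph{general position} if each square submatrix has exactly one optimal matching. Much less than that is needed for pureness.

\begin{corollary}\label{cor:generic}
Suppose that no square submatrix of $V$ has both an optimal matching contained in $\Psi$ and an optimal matching disjoint from $\Psi$. Then $\thalf(V,\Psi)$ has no rigid cycles. In particular, this holds if the columns of $V$ are in general position.
\end{corollary}
\begin{proof}
Let $i_1\to\dots\to i_s\to i_{s+1}=i_1$ be a rigid cycle at $x$ on distinct nodes, and let its arcs arise from the columns $j_1,\dots,j_s$. These are distinct, because $j_l$ determines $i_{l+1}$. Each perfect matching of the corresponding submatrix has weight at least $\sum_l x_{i_l}-\sum_l z_{j_l}(x)$, with equality if it is contained in $G(x)$. So the matchings $\{(i_{l+1},j_l)\}_l$ and $\{(i_l,j_l)\}_l$ are both optimal. The first one is contained in $\Psi$, and the second one is disjoint from $\Psi$.
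\end{proof}

One might hope to repair the conjecture of Develin and Yu by substituting the condition of Corollary~\ref{cor:generic} for general position. Even this fails.

\begin{example}
Let $C\subseteq\RR^4$ be defined by
\[
x_2\leq\max(x_1,x_3)\,,\qquad x_3\leq\max(x_2,x_4)\,,\qquad x_2\leq\max(x_1,x_4)\,,
\]
and $x_i\leq x_k+1$ for all $i\neq k$. The arcs arising from the three displayed inequalities join equal coordinates, while all other arcs lead to a smaller coordinate. So the only candidate for a rigid cycle is $2\to3\to2$. It requires $x_1<x_2=x_3$ and $x_4<x_2$, which the third inequality forbids. Hence $C$ is pure and full-dimensional.

Now take any description $C=\thalf(V,\Psi)$ and a small $\epsilon>0$. Since $\0\in C$ and $(0,\epsilon,0,\epsilon)\notin C$, there is a column $j$ such that $G_j(\0)\cap\{2,4\}$ is a non-empty subset of $J_j$. From $(0,0,0,\epsilon)\in C$ we get $4\notin G_j(\0)$, and so $2\in G_j(\0)\cap J_j$. From $(0,\epsilon,\epsilon,\epsilon)\in C$ we then get $3\in G_j(\0)\cap I_j$. The cone $C$ is invariant under reversing the order of the coordinates. So there is a column $j'$ for which the roles of $2$ and $3$ are exchanged. The submatrix with rows $2,3$ and columns $j,j'$ violates the condition of Corollary~\ref{cor:generic}.
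\end{example}

\section{Convex models}\label{sec:model}

\subsection{The construction}
Let $C=\thalf(V,\Psi)$ have an interior point, so that $\Sigma\neq\emptyset$. Inequalities between vectors or matrices are read entry by entry.

For each $\sigma\in\Sigma$ pick a point $x^\sigma$ in the interior of $X_\sigma$. Since $\sigma(j)\notin J_j$, there is $\delta>0$ with
\begin{equation}\label{eq:gap}
x^\sigma_k-v_{kj}\ \leq\ x^\sigma_{\sigma(j)}-v_{\sigma(j)j}-\delta\qquad\text{for all }\sigma\in\Sigma,\ j\in[n],\ k\in J_j\enspace.
\end{equation}
Fix $t$ with $t^\delta>n$. Define a map $m\colon\RR^d\to\RR^n$ and non-negative $n{\times}d$-matrices $M_\sigma$, for $\sigma\in\Sigma$, by
\[
m_j(y)\ =\ \min_{i\in I_j}u_{ij}\,y_i\qquad\text{and}\qquad (M_\sigma y)_j\ =\ u_{\sigma(j)j}\,y_{\sigma(j)}\enspace.
\]
Then $m(y)\leq M_\sigma y$ for all $y$. The image $\eta(C)$ consists of the positive vectors which satisfy
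\begin{equation}\label{eq:feasible}
u_{kj}\,y_k-m_j(y)\ \geq\ 0\qquad\text{for all }j\in[n],\ k\in J_j\enspace.
\end{equation}
The closure of the image of the trunk is $Y=\bigcup_{\sigma\in\Sigma}Y_\sigma$. All points of $Y$ satisfy \eqref{eq:feasible}. Therefore, for $y\in Y$ and $\sigma\in\Sigma$,
\begin{equation}\label{eq:membership}
y\in Y_\sigma\qquad\text{if and only if}\qquad m(y)=M_\sigma y\enspace.
\end{equation}
For $\epsilon>0$ let $B$ be the positive $d{\times}n$-matrix with the entries
\[
b_{kj}\ =\ \begin{cases}\epsilon+1/u_{kj}&\text{if }k\in J_j\enspace,\\ \epsilon&\text{otherwise}\enspace.\end{cases}
\]

\begin{lemma}\label{lem:contraction}
If $\epsilon$ is sufficiently small, then $L_\sigma=(\Id-BM_\sigma)^{-1}$ exists and satisfies $L_\sigma\geq\Id$ for every $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Let $y=\eta(x^\sigma)$. By \eqref{eq:gap} we have $(M_\sigma y)_j/u_{kj}\leq t^{-\delta}y_k$ for $k\in J_j$. Hence
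\[
(BM_\sigma y)_k\ \leq\ n\,t^{-\delta}y_k+\epsilon\sum_{j}(M_\sigma y)_j\ <\ y_k
\]
for all $k$, if $\epsilon$ is small. Since $y$ is positive, the non-negative matrix $BM_\sigma$ has spectral radius less than one. So $L_\sigma=\sum_{l\geq0}(BM_\sigma)^l\geq\Id$. Finally, $\Sigma$ is finite.
\end{proof}

We fix such an $\epsilon$ and define the \emph{straightening map}
\[
\Phi(y)\ =\ y-B\,m(y)\enspace.
\]
On $Y_\sigma$ it agrees with the linear isomorphism $L_\sigma^{-1}$. The next lemma describes what happens if we invert $\Phi$ with the matrix of another chamber.

\begin{lemma}\label{lem:compare}
Let $y\in Y$ and $\sigma\in\Sigma$, and put $y'=L_\sigma\Phi(y)$. Then
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $y'_i\geq y_i$ for all $i\in[d]$, and
\item\label{it:b} $u_{kj}\,y'_k-(M_\sigma y')_j\ \geq\ u_{kj}\,y_k-m_j(y)$ for all $j\in[n]$ and $k\in J_j$.
\end{enumerate}
If $y\in Y_\sigma$, then all these inequalities are equations. Otherwise all of them are strict.
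\end{lemma}
\begin{proof}
The vector $\rho=M_\sigma y-m(y)$ is non-negative. By \eqref{eq:membership} it vanishes if and only if $y\in Y_\sigma$. From $\Phi(y)=(\Id-BM_\sigma)y+B\rho$ we obtain
\[
y'\ =\ y+L_\sigma B\rho\enspace.
\]
As $L_\sigma B\geq B$ is a positive matrix, this proves all claims about \ref{it:a}. If $\rho=\0$, then $y'=y$, and \ref{it:b} holds with equality.

Let $\rho\neq\0$ and put $\rho'=M_\sigma y'-m(y)$. Then $\rho'\geq\rho$ by \ref{it:a}. The equation $y'-BM_\sigma y'=\Phi(y)=y-Bm(y)$ says that $y'-y=B\rho'$. So, by the choice of $B$, the difference between the two sides of \ref{it:b} is
\[
u_{kj}\,(B\rho')_k-\rho'_j\ \geq\ u_{kj}\,\epsilon\sum_{l\in[n]}\rho'_l\ >\ 0\enspace.\qedhere
\]
\end{proof}

\subsection{The trunk is a convex polytope}

\begin{theorem}\label{thm:model}
Let $V\in\TT^{d\times n}$ and $\Psi$ be arbitrary such that $\thalf(V,\Psi)$ has an interior point. Then there are a convex polytope $Q$ of dimension $d-1$, a regular subdivision $\Delta$ of $Q$, and a homeomorphism from the closure of the trunk in $\TP$ onto $Q$ which maps the covector cells onto the cells of $\Delta$. Moreover, each proper face of $Q$ is a cell of $\Delta$.
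\end{theorem}
\begin{proof}
By Lemma~\ref{lem:compare}\ref{it:a} each $y\in Y$ is the coordinatewise minimum of the vectors $L_\sigma\Phi(y)$ for $\sigma\in\Sigma$. So $\Phi$ is a homeomorphism from $Y$ onto $\Phi(Y)$. It is linear on each $Y_\sigma$, and hence the cones $\Phi(Y_\sigma)$ and their faces form a fan. In particular, $\Phi(Y)$ is closed.

Next we show that $\Phi(Y)$ is convex. Let $K$ be the polyhedral cone of all $w\in\RR^d$ with
\begin{equation}\label{eq:K}
(L_\sigma w)_i\ \geq\ 0\qquad\text{and}\qquad u_{kj}\,(L_\sigma w)_k-(M_\sigma L_\sigma w)_j\ \geq\ 0
\end{equation}
for all $\sigma\in\Sigma$, $i\in[d]$, $j\in[n]$ and $k\in J_j$. As $L_\sigma$ is invertible, $K$ is pointed. For the same reason, and because $k\neq\sigma(j)$, none of the linear forms in \eqref{eq:K} is zero. Lemma~\ref{lem:compare} and \eqref{eq:feasible} give $\Phi(Y)\subseteq K$. Thus $K$ has dimension $d$, and $\Phi(Y)$ meets its interior.

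Suppose that $w=\Phi(y)$ is an interior point of $K$, where $y\in Y_\sigma$. Then $L_\sigma w=y$, and all inequalities \eqref{eq:K} are strict at $w$. So $y$ is positive and satisfies \eqref{eq:feasible} strictly. This means that $y$ is an interior point of $\eta(C)$, and hence of $Y$. By invariance of domain $w$ is an interior point of $\Phi(Y)$. We conclude that $\Phi(Y)$ meets the interior of $K$ in a non-empty subset which is both open and relatively closed. The interior of $K$ is connected and $\Phi(Y)$ is closed. Therefore $\Phi(Y)=K$.

Now consider the concave function
\[
h(w)\ =\ \min_{\sigma\in\Sigma}\ \1^\top L_\sigma w\enspace.
\]
By Lemma~\ref{lem:compare}, at the point $w=\Phi(y)$ the minimum is attained by $\sigma$ if and only if $y\in Y_\sigma$. So the cones $\Phi(Y_\sigma)$ are exactly the domains of linearity of $h$ on $K$.

Finally, let $F$ be a facet of $K$. It is cut out by one of the forms in \eqref{eq:K}, which belongs to some $\sigma\in\Sigma$. For $\Phi(y)\in F$ the left hand side of the corresponding inequality in Lemma~\ref{lem:compare} vanishes, while its right hand side is non-negative. So that inequality is not strict, and $y\in Y_\sigma$. Thus $F\subseteq\Phi(Y_\sigma)\subseteq K$, which makes $F$ and all its faces into faces of $\Phi(Y_\sigma)$.

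The map $\Phi$ sends rays to rays. Intersecting $K$ and its fan with an affine hyperplane which meets all rays of $K$ and avoids the origin yields $Q$ and $\Delta$. The homeomorphism is induced by $\Phi\circ\eta$.
\end{proof}

\begin{example}
For the single half-space $x_3\leq\max(x_1,x_2)$ we have $m(y)=\min(y_1,y_2)$. The two cones $Y_\sigma$ are spanned by $e_1,e_3,\1$ and by $e_2,e_3,\1$. Their union is the cone over a quadrangle with a reflex vertex at $\1$. The straightening map fixes the vectors $e_i$ and sends $\1$ to $(1-\epsilon,1-\epsilon,-\epsilon)$. For $0<\epsilon<1$ this moves the reflex vertex across the segment from $e_1$ to $e_2$. So $Q$ is a convex quadrangle, and $\Delta$ cuts it along a diagonal.
\end{example}

Together with \ref{bm2} the theorem gives the following.

\begin{corollary}
If a tropical cone has an interior point, then the covector decomposition of the closure of its trunk is a shellable piecewise linear ball. Its boundary is isomorphic to the boundary complex of a convex polytope.
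\end{corollary}

\subsection{Pure tropical cones}

\begin{theorem}\label{thm:pure}
For a non-empty tropical cone $C=\thalf(V,\Psi)$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{p1} The cone $C$ is pure and full-dimensional.
\item\label{p2} There is no rigid cycle at any point of $C$.
\item\label{p3} The covector decomposition of $\overline C$ is isomorphic to a regular subdivision of a convex polytope of dimension $d-1$.
\item\label{p4} The covector decomposition of $\overline C$ is a shellable pure complex of dimension $d-1$.
\item\label{p5} The space $\overline C$ is homeomorphic to a closed ball of dimension $d-1$.
\end{enumerate}
All of these hold if the columns of $V$ are in general position.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:rigid} is the equivalence of \ref{p1} and \ref{p2}. By Theorem~\ref{thm:model}, \ref{p1} implies \ref{p3}. That implies \ref{p5} and, by \ref{bm2}, also \ref{p4}. If \ref{p1} fails, then some maximal cell of $C$ is not a chamber. Its closure is a maximal cell of $\overline C$ of dimension less than $d-1$, and so \ref{p4} and \ref{p5} fail. The last claim is Corollary~\ref{cor:generic}.
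\end{proof}

\begin{remark}\label{rem:special}
A column with two finite entries and $J_j=\emptyset$ leaves $C$ unchanged and cuts its cells by an ordinary hyperplane $x_i-x_k=c$. So Theorem~\ref{thm:model} covers all refinements by finitely many such hyperplanes. For instance, if the finite entries of $V$ are integers and $C/\RR\1$ is bounded, it applies to the triangulation of the trunk into alcoves. If all finite entries are zero and we add all hyperplanes $x_i=x_k$, then $C$ becomes a subfan of the braid fan. The order complexes of convex geometries, studied in \cite{BHP}, are links of such fans.
\end{remark}

\section{Tropical polytopes}\label{sec:generators}

\subsection{Best columns}
From now on all entries of $V$ are finite. The columns generate the \emph{tropical polytope}
\[
P\ =\ \bigl\{\,\min\nolimits_j\,(\lambda_j\1+v^{(j)})\bigm|\lambda\in\RR^n\,\bigr\}\enspace,
\]
where the minimum is taken coordinatewise. A point $x$ lies in $P$ if and only if no row is isolated in $G(x)$, and $P$ is the union of those cells of $\cT(V)$ which are bounded modulo $\RR\1$; see \cite[Proposition~9 and Theorem~15]{DS}. So a chamber $\sigma$ lies in $P$ exactly if $\sigma$ is surjective. We view the cells of $P$ as polytopes in $\RR^d/\RR\1$.

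We assume that $P$ is pure and full-dimensional, that is, a union of chambers. The set $-P$ is an intersection of finitely many tropical half-spaces \cite[Theorem~1]{GK}. So $P$ is a ball by Theorem~\ref{thm:pure}. However, the cells of $P$ in $\cT(V)$ differ from those induced by the half-spaces, and shelling them requires another argument.

Adding a constant to a column of $V$ changes neither $P$ nor the sectors. The first part of the next lemma is a variant of \cite[Lemma~7]{AK}.

\begin{lemma}\label{lem:normal}
After adding suitable constants to the columns, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{n1} For each column $j$ there is a row $\alpha(j)$ such that for every row $i\neq\alpha(j)$ some column $s$ satisfies $S_i(v^{(j)})\subseteq S_i(v^{(s)})$ and $v_{is}<v_{ij}$.
\item\label{n2} We have $v_{ar}-v_{bs}\neq v_{aj}-v_{bj}$ for all rows $a,b$ and all columns $j,r,s$ with $r\neq s$.
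\end{enumerate}
\end{lemma}
\begin{proof}
First make all column sums zero. The point $v^{(j)}$ lies in some chamber $\sigma$ of $P$, and we let $\alpha(j)=\sigma(j)$. For $i\neq\alpha(j)$ choose $s$ with $\sigma(s)=i$. Then $v^{(j)}\in S_i(v^{(s)})$, that is,
\[
v_{lj}-v_{ls}\ \leq\ v_{ij}-v_{is}\qquad\text{for all }l\in[d]\enspace.
\]
This implies the inclusion of the sectors. Since $\sigma(j)\neq\sigma(s)$, the vector $v^{(j)}-v^{(s)}$ is not zero. Its entries sum to zero, and so its largest entry $v_{ij}-v_{is}$ is positive. This proves \ref{n1}. Adding small generic constants to the columns preserves \ref{n1} and achieves \ref{n2}.
\end{proof}

We fix this normalization. Let $x\in P$, and let $i$ be a row. Among the columns $j$ with $i\in G_j(x)$ we call the one with the smallest entry $v_{ij}$ the \emph{best column} for $i$ at $x$. It is also the one with the largest value $z_j(x)=x_i-v_{ij}$. By Lemma~\ref{lem:normal}\ref{n1} the best column $j$ for $i$ has $\alpha(j)=i$. Hence \emph{different rows have different best columns}.

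To each chamber $\sigma$ of $P$ we assign the \emph{viewpoint} $p^\sigma\in\RR^d$ with
\[
p^\sigma_i\ =\ \min\{\,v_{ij}\mid\sigma(j)=i\,\}\enspace.
\]
We call a facet of $X_\sigma$ \emph{visible} if it is visible from $p^\sigma$. Further, let $f_\sigma(x)=\sum_j(x_{\sigma(j)}-v_{\sigma(j)j})$. We order the chambers of $P$ by increasing value of $\1^\top p^\sigma$, then by decreasing value of $f_\sigma(p^\sigma)$, and we break any remaining ties arbitrarily.

\subsection{The shelling}

\begin{lemma}\label{lem:wall}
Let $\sigma$ be a chamber of $P$. Then $p^\sigma$ lies on no facet hyperplane of $X_\sigma$, and each visible facet of $X_\sigma$ is shared with an earlier chamber of $P$.
\end{lemma}
\begin{proof}
Let $F$ be a facet of $X_\sigma$. It is defined by an inequality $x_a-x_b\geq c$ for which
\[
T\ =\ \{\,j\mid\sigma(j)=a,\ v_{aj}-v_{bj}=c\,\}
\]
is not empty. Pick $x$ in the relative interior of $F$. Then $G_j(x)=\{a,b\}$ for $j\in T$, and $G_j(x)=\{\sigma(j)\}$ otherwise. The chamber $\tau$ of $\cT(V)$ on the other side of $F$ sends $T$ to $b$ and agrees with $\sigma$ on all other columns.

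Let $r$ and $s$ be the best columns for $a$ and $b$ at $x$. They are distinct, and so Lemma~\ref{lem:normal}\ref{n2} shows that
\[
z_r(x)-z_s(x)\ =\ c-(v_{ar}-v_{bs})\ \neq\ 0\enspace.
\]
Note that $p^\sigma_a=v_{ar}$ and $p^\sigma_b\geq v_{bs}$.

Suppose that $z_s(x)>z_r(x)$. Since $r$ is best for $a$, we have $s\notin T$. Hence $\sigma(s)=b$, and $p^\sigma_a-p^\sigma_b=v_{ar}-v_{bs}>c$. So $p^\sigma$ satisfies the inequality of $F$ strictly.

Now suppose that $z_r(x)>z_s(x)$. Then $p^\sigma_a-p^\sigma_b\leq v_{ar}-v_{bs}<c$, and $F$ is visible. Since $s$ is best for $b$, we have $r\notin T$. Hence $\tau(r)=a$, and $\tau$ is surjective. Moreover, $p^\tau_b=v_{bs}\leq p^\sigma_b$, while all other coordinates of $p^\tau$ and $p^\sigma$ agree. If $p^\tau\neq p^\sigma$, then $\1^\top p^\tau<\1^\top p^\sigma$. If $p^\tau=p^\sigma=p$, then
\[
f_\tau(p)-f_\sigma(p)\ =\ |T|\cdot(c-p_a+p_b)\ >\ 0\enspace.
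\]
In both cases $\tau$ precedes $\sigma$.
\end{proof}

\begin{lemma}\label{lem:source}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{s1} For each $x\in P$ there is at most one chamber of $P$ which contains $x$ and has no visible facet containing $x$.
\item\label{s2} At most one chamber of $P$ has no visible facet.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be a chamber as in \ref{s1}, and put $\ell^\sigma=x-p^\sigma$. By Lemma~\ref{lem:wall} the point $p^\sigma$ strictly satisfies each facet inequality of $X_\sigma$ which is tight at $x$. So $x-\epsilon\,\ell^\sigma$ is an interior point of $X_\sigma$ for small $\epsilon>0$. This means that
\begin{equation}\label{eq:argmin}
\sigma(j)\text{ is the unique element $i\in G_j(x)$ which minimizes }\ell^\sigma_i\enspace.
\end{equation}
On the other hand, $x\in X_\sigma$ and the definition of $p^\sigma$ give
\begin{equation}\label{eq:max}
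\ell^\sigma_i\ =\ \max\{\,z_j(x)\mid\sigma(j)=i\,\}\enspace.
\end{equation}
Let $\tau$ be another such chamber. Given a row $i$, choose $j$ with $\sigma(j)=i$ and $z_j(x)=\ell^\sigma_i$. Then $i\in G_j(x)$. Applying \eqref{eq:max} and \eqref{eq:argmin} to $\tau$ yields
\[
\ell^\sigma_i\ =\ z_j(x)\ \leq\ \ell^\tau_{\tau(j)}\ \leq\ \ell^\tau_i\enspace.
\]
By symmetry $\ell^\sigma=\ell^\tau$, and so $\sigma=\tau$ by \eqref{eq:argmin}.

If $\sigma$ has no visible facet, then $p^\sigma$ lies in the interior of $X_\sigma$. So for all $i$ and $j$ we have
\[
p^\sigma_i-v_{ij}\ \leq\ p^\sigma_{\sigma(j)}-v_{\sigma(j)j}\ \leq\ 0\enspace.
\]
It follows that $p^\sigma$ is the coordinatewise minimum of all columns. This point lies in the interior of at most one chamber, which proves \ref{s2}.
\end{proof}

\begin{theorem}\label{thm:shelling}
If the tropical polytope generated by the columns of $V\in\RR^{d\times n}$ is pure and full-dimensional, then its covector decomposition induced by $V$ is shellable.
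\end{theorem}
\begin{proof}
We show that our ordering of the chambers is a shelling. By Lemma~\ref{lem:wall} the first chamber has no visible facet. So, by Lemma~\ref{lem:source}\ref{s2}, each later chamber $\sigma$ has one.

By Lemma~\ref{lem:wall} the visible facets of $X_\sigma$ lie in the union of the earlier chambers. Conversely, suppose that $x\in X_\sigma$ lies in an earlier chamber, and let $\tau$ be the first chamber of $P$ which contains $x$. By Lemma~\ref{lem:wall} no visible facet of $X_\tau$ contains $x$. Since $\tau\neq\sigma$, Lemma~\ref{lem:source}\ref{s1} shows that $x$ lies on a visible facet of $X_\sigma$.

Thus $X_\sigma$ meets the union of its predecessors exactly in the facets visible from $p^\sigma$. By \ref{bm1} these form an initial segment of a shelling of its boundary.
\end{proof}

Pureness alone does not suffice, neither here nor in Theorem~\ref{thm:pure}.

\begin{example}\label{ex:bowtie}
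Let $P$ be generated by $(0,0,1,1)$, $(0,0,0,1)$, $(1,1,0,0)$ and $(0,1,0,0)$. Modulo $\RR\1$ we may restrict to coefficients $\lambda\in[0,1]^4$ whose minimum is zero. The corresponding point of $P$ is
\[
\bigl(\min(\lambda_1,\lambda_2,\lambda_4),\ \min(\lambda_1,\lambda_2),\ \min(\lambda_2,\lambda_3,\lambda_4),\ \min(\lambda_3,\lambda_4)\bigr)\enspace.
\]
So $P/\RR\1$ is the union of the two triangles
\[
\{(0,0,a,b)\mid0\leq a\leq b\leq1\}\qquad\text{and}\qquad\{(a,b,0,0)\mid0\leq a\leq b\leq1\}\enspace,
\]
which meet only in the origin. This space is pure of dimension two and has a cut point. It is not a ball, and none of its polytopal decompositions is shellable. In particular, the question of Balla, Joswig and Weis has a negative answer in general.
\end{example}

\section{Concluding remarks}
\noindent
For decompositions induced by half-spaces, Theorem~\ref{thm:model} gives a convex model without assuming pureness. For decompositions induced by generators we have proved less: we assume pureness, and we obtain only a shelling. The straightening map is not linear on those cells, and we do not know whether something can replace it.

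\begin{problem}
Is the decomposition of a pure full-dimensional tropical polytope induced by its generators isomorphic to a regular subdivision of a convex polytope?
\end{problem}

\begin{problem}
Do the chambers of an arbitrary full-dimensional tropical polytope, in the decomposition induced by its generators, form a shellable complex?
\end{problem}

Rigid cycles are defined in terms of covector graphs alone, whereas Lemma~\ref{lem:contraction} uses the coordinates of interior points.

\begin{problem}
Does the absence of rigid cycles still imply shellability if $\cT(V)$ is replaced by the complex dual to a non-regular subdivision of a product of two simplices?
\end{problem}

\end{document}
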